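# A short proof of the Fang–Koike $p$-Wasserstein bound for exchangeable pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary, self-contained proof of the main theorem of Fang and Koike, *From $p$-Wasserstein bounds to moderate deviations*, for every $p\ge1$ and every dimension, with explicit constants. We split the smoothing Gaussian into two halves. The first half turns the exchangeable pair into a Stein kernel, whose error is that of the trapezoid rule. The second half is used for one integration by parts. No Hermite series, hypercontractivity or higher-order tensors are needed. We also show that the intermediate inequality in the arXiv statement of the theorem is false as printed, and we correct it. The final inequality and the applications are unchanged.

## 1. Statement and previous work

Write $|\cdot|$ for the Euclidean or Hilbert–Schmidt norm, and $\|X\|_p=(\mathbb E|X|^p)^{1/p}$. Let $\mathcal W_p$ be the $p$-Wasserstein distance, $I$ the $d\times d$ identity matrix, and $Z\sim N(0,I)$.

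The hypotheses are those of [4, Theorem 2.1]. The pair $(W,W')$ in $\mathbb R^d$ is exchangeable, $D=W'-W$, and
$$\mathbb E[D\mid\mathcal G]=-\lambda(W+R)$$
for some $\lambda>0$, random vector $R$ and $\sigma$-algebra $\mathcal G\supseteq\sigma(W)$. Also $p\ge1$, $\mathbb E|W|^p<\infty$ and $\mathbb E|D|^4<\infty$.

For a scalar weight $w$, put $M[w]=\lambda^{-1}\mathbb E[w\,DD^\top\mid\mathcal G]$. For $\eta>0$, put
$$E=\tfrac12M[1]-I,\qquad R_\eta=R+\lambda^{-1}\mathbb E[D\mathbf 1_{|D|>\eta}\mid\mathcal G],$$
$$A_\eta=M\big[|D|^2\mathbf 1_{|D|\le\eta}\big],\qquad B_\eta=M\big[\min(|D|^2,\eta^2)\big].$$
In every integral over $t$, we take $\eta=\sqrt{(e^{2t}-1)/p}$. Define
$$J_B=\int_0^\infty e^{-t}\left(\|R_\eta\|_p+\frac{\|E\|_p}{\eta}+\min\Big\{\frac{\sqrt d}{\eta},\frac{\|B_\eta\|_p}{\eta^3}\Big\}\right)dt,$$
and define $J_A$ in the same way with $A_\eta$ in place of $B_\eta$.

**Theorem 1.** Under these hypotheses,
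$$\mathcal W_p(W,Z)\le 12J_B\le 24\left(\int_0^\infty e^{-t}\|R_\eta\|_p\,dt+\sqrt p\,\|E\|_p+p\,d^{1/4}\sqrt{\frac{\|\mathbb E[DD^\top|D|^2\mid\mathcal G]\|_p}{\lambda}}\right).$$

The final bound is exactly inequality (2.3) of [4], with $C=24$. The intermediate bound, (2.2) of [4], is printed as $\mathcal W_p(W,Z)\le CJ_A$. That form needs a correction.

**Proposition 2.**

(a) There is no absolute constant $C$ such that $\mathcal W_p(W,Z)\le CJ_A$ always holds, even when $d=1$ and $R=0$.

(b) We always have
$$J_A\le J_B\le46J_A+\sqrt p\,\big\|M[\mathbf 1_{|D|>1/\sqrt p}]\big\|_p .$$

So the printed intermediate bound becomes true when one term is added, and it is true verbatim if $|D|\le1/\sqrt p$. Every use of it in [4] works with $J_B$ (Section 5). References to [4] are to the arXiv version; I have not compared the journal text.

### Previous proofs

The method of [4] comes from Bonis [2], who built on Otto–Villani [9] and Ledoux–Nourdin–Peccati [7]. One bounds $\mathcal W_p$ by integrating the $L^p$ norm of the score along the Ornstein–Uhlenbeck flow. The score is then expanded in an infinite series of Hermite tensors.

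Fang and Koike remove the second-order term by a second series expansion. They bound the remaining terms by hypercontractivity, a Hermite $L^2$ estimate and two tensor inequalities from [3]. A three-stage approximation removes the smoothness assumptions from the transport bound.

The later treatments known to me keep this framework.

- Zhang and Xie [10] reformulate the argument for antisymmetric couplings and $p\ge2$, retaining the conditional tensors.
- Fang, Koike and Su [5] obtain the transport bound from the Föllmer process and use a Bonis-type expansion for martingales.
- Fang, Su, Wang and Wang [6] prove a new transport inequality and sharper bounds for independent sums, which are not claimed here. Their Lemma 3.1 uses the expansion from [4] and Bonis's hypercontractive estimate.

### What is new

The closed-form identity (3) and the estimates (5) and (6) below replace both series and all the tools used to bound them. To my knowledge, this argument and Proposition 2 are new.

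Several ideas are borrowed.

- Truncation at the smoothing scale is from [2, 4].
- Using exchangeability twice, and using the positivity of $DD^\top$, are from [3, 4].
- Passing from a Stein kernel to the score by integration by parts is from [7, 8].
- The transport bound, Lemma 3, is known [7, 9]; see also [1, Theorem 8.3.1]. We give it a short coupling proof that needs no densities or stochastic calculus.

No result from these papers is assumed.

## 2. Proof of Theorem 1

We use Gaussian integration by parts and the two elementary facts
$$\mathbb E F(Z+u)=\mathbb E\big[e^{u\cdot Z-|u|^2/2}F(Z)\big],\tag{1}$$
$$\|TZ\|_r\le\sqrt r\,|T|\qquad(T\text{ a deterministic matrix},\ r\ge1).\tag{2}$$
For $r\ge2$, (2) follows from the scalar bound $\|N(0,1)\|_r\le\sqrt r$ and Minkowski's inequality for $\sum_i(TZ)_i^2$ in $L^{r/2}$. For $r<2$, use $\|TZ\|_2=|T|$.

The following lemma is proved in Section 3.

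**Lemma 3.** Let $W\in L^p$ be independent of $Z$. Suppose that $b$ is measurable and that, for all $t>0$,
$$\big\|\mathbb E[W-Z/\sigma\mid W+\sigma Z]\big\|_p\le b(t),\qquad\text{where }\sigma=\sqrt{e^{2t}-1}.$$
Then $\mathcal W_p(W,Z)\le\int_0^\infty e^{-t}b(t)\,dt$.

Fix $t>0$, so that $\sigma=\eta\sqrt p$. Let $Z_1,Z_2$ be independent standard Gaussian vectors, independent of $\mathcal G\vee\sigma(W')$. Put
$$Z=\frac{Z_1+Z_2}{\sqrt2},\qquad \tau=\frac{\sigma}{\sqrt2},\qquad Y=W+\sigma Z=W+\tau Z_1+\tau Z_2,\qquad \chi=\mathbf 1_{|D|\le\eta}.$$

### Step 1. An exact identity

For $h\in C_c^\infty(\mathbb R^d)$, let $f(s)=\mathbb E[\chi DD^\top\nabla h(Y+sD)]$. By exchangeability, $(Y,D)$ has the same law as $(Y+D,-D)$. Hence $f(0)=f(1)$, and
$$-2\,\mathbb E[\chi D\,h(Y)]=\mathbb E\big[\chi D\,(h(Y+D)-h(Y))\big]=\int_0^1f(s)\,ds
=f(0)+\left(\int_0^1f(s)\,ds-\frac{f(0)+f(1)}2\right).$$
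The last bracket is the error in the trapezoid rule. Accordingly, define
$$L_s(x)=\exp\Big(\frac{s\,x\cdot Z_1}{\tau}-\frac{s^2|x|^2}{2\tau^2}\Big),\qquad \ell(x)=\int_0^1L_s(x)\,ds-\frac{L_0(x)+L_1(x)}2 .$$
Applying (1) to $Z_1$ gives $f(s)=\mathbb E[\chi L_s(D)DD^\top\nabla h(Y)]$. Also $\mathbb E[\chi D\mid\mathcal G]=-\lambda(W+R_\eta)$. If $\mu$ denotes the conditional law of $D$ given $\mathcal G$, we obtain
$$\mathbb E[(W+R_\eta)h(Y)]=\mathbb E[K\nabla h(Y)],\qquad K=\frac1{2\lambda}\int_{|x|\le\eta}(1+\ell(x))\,xx^\top\mu(dx).\tag{3}$$
All terms are integrable, since $\chi D$ is bounded and $\mathbb EL_s(x)=1$.

Subtract $\mathbb E[Zh(Y)]/\sigma=\mathbb E\nabla h(Y)$ from (3). Since $Z_2$ is independent of $(K,W,Z_1)$, integration by parts in $Z_2$ gives
$$\mathbb E[(W+R_\eta-Z/\sigma)h(Y)]=\mathbb E[(K-I)\nabla h(Y)]=\tau^{-1}\mathbb E[(K-I)Z_2\,h(Y)].$$
As $h$ is arbitrary,
$$\mathbb E[W-Z/\sigma\mid Y]=\mathbb E[-R_\eta+\tau^{-1}(K-I)Z_2\mid Y].$$
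By Jensen's inequality, (2) and $\sqrt p/\tau=\sqrt2/\eta$,
$$\big\|\mathbb E[W-Z/\sigma\mid Y]\big\|_p\le\|R_\eta\|_p+\frac{\sqrt2}{\eta}\|K-I\|_p.\tag{4}$$

### Step 2. The trapezoid error

Let $q=p+1$, so that $2\le q\le2p$. We claim that
$$\|\ell(x)\|_q\le6|x|^2/\eta^2\qquad\text{for }|x|\le\eta.\tag{5}$$
We may assume $x\ne0$. Put $a=|x|/\tau$ and $N=x\cdot Z_1/|x|\sim N(0,1)$. Then $pa^2=2|x|^2/\eta^2\le2$, and
$$\partial_s^2L_s(x)=a^2\big((N-sa)^2-1\big)e^{saN-s^2a^2/2}.$$
Apply (1) with shift $qsa$, and then use $\|N\|_{2q}\le2\sqrt p$. For $0\le s\le1$, this gives
$$\|\partial_s^2L_s(x)\|_q=a^2e^{ps^2a^2/2}\,\big\|(N+psa)^2-1\big\|_q\le e\,a^2\big((2\sqrt p+\sqrt{2p})^2+1\big)\le13e\,pa^2 .$$
Now $\ell(x)=-\frac12\int_0^1s(1-s)\,\partial_s^2L_s(x)\,ds$. Since $26e/12<6$, (5) follows.

Write $K=\frac12M[\chi]+Q$, where $Q$ is the part of (3) containing $\ell$. Then
$$|Q|^2=\frac1{4\lambda^2}\iint_{|x|,|y|\le\eta}(x\cdot y)^2\,\ell(x)\ell(y)\,\mu(dx)\mu(dy).$$
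Take the $L^{q/2}$ norm over $Z_1$, with $\mathcal G$ fixed. Minkowski's inequality, Cauchy–Schwarz and (5) give
$$\mathbb E\big[|Q|^q\mid\mathcal G\big]^{2/q}\le\frac{9}{\lambda^2\eta^4}\iint_{|x|,|y|\le\eta}(x\cdot y)^2|x|^2|y|^2\,\mu(dx)\mu(dy)=\frac{9|A_\eta|^2}{\eta^4}.$$
Since $p\le q$, we get $\|Q\|_p\le3\|A_\eta\|_p/\eta^2$. Therefore
$$\|K-I\|_p\le\big\|\tfrac12M[\chi]-I\big\|_p+3\|A_\eta\|_p/\eta^2.\tag{6}$$

### Step 3. Integration

The Hilbert–Schmidt norm is monotone on positive semidefinite matrices. We have $\frac12M[\chi]-I=E-\frac12M[1-\chi]$ and
$$M[1-\chi]+A_\eta/\eta^2=B_\eta/\eta^2\preceq M[1]=2(I+E).$$
Put $\beta=\|B_\eta\|_p/\eta^2$. Then $\beta\le2\|E\|_p+2\sqrt d$, and (6) gives
$$\|K-I\|_p\le\|E\|_p+\tfrac72\beta\le8\|E\|_p+7\min\{\sqrt d,\beta\}.$$
Since $8\sqrt2<12$, (4) and Lemma 3 prove $\mathcal W_p(W,Z)\le12J_B$.

For the second inequality, change variables:
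$$\frac{e^{-t}\,dt}{\eta}=m(\eta)\,d\eta,\qquad m(\eta)=\frac{p}{(1+p\eta^2)^{3/2}}\le p,\qquad\int_0^\infty m(\eta)\,d\eta=\sqrt p.\tag{7}$$
The middle term of $J_B$ therefore equals $\sqrt p\,\|E\|_p$. Let $\alpha=\|M[|D|^2]\|_p$, so that $\|B_\eta\|_p\le\alpha$. The last term of $J_B$ is at most
$$p\int_0^\infty\min\{\sqrt d,\alpha/\eta^2\}\,d\eta=2p\,d^{1/4}\sqrt\alpha .$$
This proves Theorem 1. ∎

## 3. Proof of Lemma 3

We rotate $W$ into $Z$ in small steps, resampling the velocity at each step. By the law of large numbers, only its conditional mean contributes.

Put
$$X_\theta=W\cos\theta+Z\sin\theta,\qquad V_\theta=Z\cos\theta-W\sin\theta.$$
Both are bounded in norm by $H=|W|+|Z|\in L^p$. For $0<\theta<\pi/2$, substitute $\cos\theta=e^{-t}$, so that $\sigma=\tan\theta$. The hypothesis becomes
$$\|\mathbb E[V_\theta\mid X_\theta]\|_p\le c(\theta):=b(t)\sin\theta,\qquad\text{and}\qquad\int_0^{\pi/2}c(\theta)\,d\theta=\int_0^\infty e^{-t}b(t)\,dt=:\Gamma .$$
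We may assume $\Gamma<\infty$.

Let $\delta=\pi/(2n)$ and $\theta_k=\theta_0+k\delta$. The average of $\delta\sum_{k=0}^{n-1}c(\theta_k)$ over $\theta_0\in(0,\delta)$ is $\Gamma$. Choose $\theta_0$ for which this sum is at most $\Gamma$.

Start from $x_0$ with the law of $X_{\theta_0}$. Given the past, draw $v_k$ from the conditional law of $V_{\theta_k}$ given $X_{\theta_k}=x_k$, and set
$$x_{k+1}=x_k\cos\delta+v_k\sin\delta .$$
By induction, $(x_k,v_k)$ has the law of $(X_{\theta_k},V_{\theta_k})$. Thus $\mathcal W_p(W,x_0)$ and $\mathcal W_p(x_n,Z)$ are $O(\delta)$, and $\|x_{k+1}-x_k-\delta v_k\|_p=O(\delta^2)$ uniformly in $k$. The triangle inequality gives
$$\mathcal W_p(W,Z)\le\Gamma+\|S_n\|_p+O(\delta),\qquad S_n=\delta\sum_{k=0}^{n-1}\big(v_k-\mathbb E[v_k\mid x_k]\big).$$

Fix $r>0$, and split $S_n$ according to $v_k=v_k\mathbf 1_{|v_k|\le r}+v_k\mathbf 1_{|v_k|>r}$. The first part is a sum of martingale differences. It is bounded by $\pi r$ and has second moment at most $n\delta^2r^2\to0$, so it tends to $0$ in $L^p$. The second part has $L^p$ norm at most $\pi\|H\mathbf 1_{H>r}\|_p$. Let $n\to\infty$ and then $r\to\infty$. ∎

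## 4. Proof of Proposition 2

This section is not needed for Theorem 1.

**(a)** Let $W,W'$ be independent uniform signs, and let $\mathcal G=\sigma(W)$. Then $\lambda=1$, $R=0$, $E=0$ and $|D|\in\{0,2\}$.

- If $\eta<2$, then $R_\eta=-W$ and $A_\eta=0$.
- If $\eta\ge2$, then $R_\eta=0$ and the minimum in $J_A$ is at most $1/2$.

Hence $J_A\le1$ for every $p$. But $\mathcal W_p(W,Z)\ge\|Z\|_p-1\sim\sqrt{p/e}$ as $p\to\infty$.

In this example the additional term in (b) equals $2\sqrt p$, which is the correct order. The slip in [4] is in Step 2 of the proof of Proposition 6.1. That step obtains the untruncated matrix $M[|D|^2]$, while the proposition is stated with $A_\eta$.

**(b)** The first inequality follows from $0\preceq A_\eta\preceq B_\eta$. For the second, put $\rho=1/\sqrt p$ and $w_s(r)=(r/s)^2\mathbf 1_{r\le s}$. For $r\ge0$,
$$\min\{1,r^2/\eta^2\}\le\mathbf 1_{r>\rho}+w_\eta(r)+4\sum_{j\ge1:\ 2^j\eta<2\rho}w_{2^j\eta}(r).$$
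Only the case $\eta<r\le\rho$ needs checking. There, the index $j$ with $2^{j-1}\eta<r\le2^j\eta$ occurs in the sum and contributes at least $1$.

Set $r=|D|$, apply $M$ and take norms. Put $g(s)=\min\{\sqrt d,\|A_s\|_p/s^2\}$. Since $y\mapsto\min\{\sqrt d,y\}$ is increasing and subadditive,
$$\min\{\sqrt d,\|B_\eta\|_p/\eta^2\}\le\|M[\mathbf 1_{|D|>\rho}]\|_p+g(\eta)+4\sum_{j\ge1:\ 2^j\eta<2\rho}g(2^j\eta).$$
Integrate against $m(\eta)\,d\eta$ from (7). We have $m\le p$ everywhere and $p\le5^{3/2}m$ on $(0,2\rho)$. So the last term contributes at most
$$4p\sum_{j\ge1}2^{-j}\int_0^{2\rho}g(s)\,ds\le45\int_0^\infty g(s)m(s)\,ds .$$
The integral $\int gm$ is the last term of $J_A$, and $\int m=\sqrt p$. This proves (b). ∎

## 5. Consequences for the rest of [4]

**The applications are unchanged.** The intermediate bound is applied in [4] to independent sums (Section 2.3 and Theorem 4.1) and to the combinatorial central limit theorem (Proposition 3.1). In each case, the truncated fourth power of an increment $y$ is estimated only through
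$$|y|^4\mathbf 1_{|y|\le\eta}\le\min\{|y|^4,\eta^2|y|^2\}.$$
The right side is exactly the quantity that $B_\eta$ produces, so the same estimates bound $J_B$. The passage from Wasserstein bounds to moderate deviations [4, Theorems 2.2 and 4.2] is a separate argument based on Markov's inequality, and is unaffected.

**Another correction.** One may keep $A_\eta$ and instead replace $E$ by $E_\eta=\frac12M[\mathbf 1_{|D|\le\eta}]-I$. Since $A_\eta/\eta^2\preceq2(I+E_\eta)$, (6) gives
$$\|K-I\|_p\le7\|E_\eta\|_p+6\min\{\sqrt d,\|A_\eta\|_p/\eta^2\}.$$
By (4) and Lemma 3, the printed intermediate bound then holds with $C=10$. This version needs no moment assumption beyond $W\in L^p$.

**Generalized exchangeable pairs.** The same proof gives [4, Theorem 7.1]. Suppose that $(W,W',G)$ has the law of $(W',W,-G)$, that $\mathbb E[|G|(1+|D|^3)]<\infty$, and that $\mathbb E[G\mid\mathcal G]=-(W+R)$. Put
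$$E=\tfrac12\mathbb E[GD^\top\mid\mathcal G]-I,\qquad R_\eta=R+\mathbb E[G\mathbf 1_{|D|>\eta}\mid\mathcal G],\qquad \alpha_k=\big\|\mathbb E[\,|G||D|^k\mid\mathcal G]\big\|_p.$$
Step 1, with $G$ in place of the leading factor $D/\lambda$, gives (4) with
$$K=\tfrac12\mathbb E[\chi(1+\ell(D))GD^\top\mid\mathcal G,Z_1].$$
Minkowski's inequality and (5) give $\|K-I\|_p\le\|E\|_p+3\min\{\alpha_1,\alpha_3/\eta^2\}$. By Lemma 3 and (7),
$$\mathcal W_p(W,Z)\le\int_0^\infty e^{-t}\|R_\eta\|_p\,dt+\sqrt{2p}\,\|E\|_p+6\sqrt2\,p\sqrt{\alpha_1\alpha_3}.$$
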